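\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\del}{\partial}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Det}{\operatorname{det}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Torsion orders via determinants of valuations]{Torsion orders of hypersurfaces via determinants of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schreieder's theorem that the torsion order of a very general Fano hypersurface of degree $d\geq 4$ and dimension $N$ is divisible by each positive integer $m\leq d-\log_2N$ that is invertible in the ground field. The obstruction is a determinant of valuations, which respects rational equivalence modulo $m$ by Weil reciprocity. The proof uses neither unramified cohomology nor alterations, and it also works when $m$ is not invertible.
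\end{abstract}

\maketitle

\section{Introduction}

For a projective variety $X$ over a field $k$, consider the integers $e$ for which
$$
e\Delta_X=z\times X+B\quad\text{in }\CH_{\dim X}(X\times X),
$$
with $z$ a zero-cycle and $B$ supported on $X\times D$ for a closed subset $D\subsetneq X$. They form a subgroup of $\Z$, whose positive generator is the torsion order $\Tor(X)$. If the subgroup is zero, then $\Tor(X)=\infty$, which we regard as divisible by every positive integer. This invariant grew out of the work of Bloch--Srinivas \cite{BS}. For smooth $X$, it divides the degree of every unirational parametrization, and it equals $1$ when $X$ is stably rational.

The torsion order of a smooth hypersurface $X_d\subset\CP^{N+1}_k$ in the Fano range $d\leq N+1$ divides $d!$, see \cite[Proposition 5.2]{CL}. Chatzistamatiou--Levine \cite{CL}, following Koll\'ar \cite{Kol} and Totaro \cite{Tot}, found nontrivial divisors for very general complex hypersurfaces of degree roughly above $2N/3$. Schreieder reached logarithmic degrees, first for the divisor $2$ in \cite{Sch19} and then in general in \cite{Sch21}. The purpose of this paper is to give a simple proof of the latter result.

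\begin{theorem}\label{thm:main}
Let $X_d\subset \CP^{N+1}_k$ be a very general Fano hypersurface of degree $d\geq 4$ over an uncountable field $k$. Then every positive integer $m\leq d-\log_2N$ divides $\Tor(X_d)$.
\end{theorem}

For $m$ invertible in $k$, this is \cite[Theorem 1.1]{Sch21}. Our argument does not need that hypothesis. It also gives the slightly larger range of \cite[Theorem 7.1]{Sch21}, see Theorem \ref{thm:precise}.

The proof in \cite{Sch21} develops universal relations in Milnor K-theory to construct an unramified cohomology class on a singular hypersurface. It then passes to an alteration of degree prime to $m$ and shows that the class vanishes on all subvarieties above the singular locus. Lange--Schreieder \cite{LS} enlarge the range of dimensions by an induction that starts from this example and this argument; see \cite{LZ,LX} for complete intersections. For $m=2$ and $\operatorname{char}k\neq2$, Hotchkiss \cite{Hot} and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} have removed the bound on $N$. Both papers use unramified cohomology and alterations through \cite[Proposition 6.1]{Sch21}.

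We work instead with the affine equation
$$
t\Bigl(1+\sum_{i=1}^n x_i^q+\sum_{j=1}^r c_jy_j^m\Bigr)=x_1\cdots x_ny_1
$$
over a field of iterated Laurent series, where $m\mid q$ and the $c_j$ are distinct squarefree monomials in the $x_i$. To a closed point we attach a determinant formed from the valuations of its coordinates $x_i$. By Weil reciprocity, the value of this invariant on the divisor of a function on a curve is a sum of determinants at the points at infinity of the curve. At each such point, two of the terms in the bracket must have the same valuation, and so the determinant is divisible by $m$. Hensel's lemma provides two smooth points with invariants $0$ and $1$, and the theorem follows by specialization. The singularities of the hypersurface are never examined. Beyond basic facts on Chow groups and complete fields, we only quote the standard properties of residues and norms listed in Section \ref{subsec:K}.

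Several ideas come from earlier work. The degeneration method is due to Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}, and to Totaro \cite{Tot} for reducible fibres. Our equation is a modification of Schreieder's. The symbol $\{x_1,\dots,x_n\}$, the Fermat--Pfister terms $c_jy_j^m$ (see also \cite{KM}), and the use of a parameter $t$ to prove nonvanishing are taken from \cite{Sch19,Sch21}. Passing to Chow groups of open subsets follows \cite{LS}. Our invariant is a numerical relative of Merkurjev's pairing \cite[\S2.4]{Mer}, and the determinant is the usual valuation map on the Milnor K-theory of the higher local fields of Parshin and Kato, see \cite{FK}. Finally, for $m=2$, \cite[\S3]{Hot} and \cite[\S3]{BBPZ} use anisotropy of Pfister forms to exclude cancellation in a sum and then solve linear inequalities between valuations, much as in Lemma \ref{lem:key} below. The simplification here comes from keeping only the determinant of the symbol and testing it on curves. The symbol itself then never has to be shown to vanish or to be unramified.

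A different choice of monomials gives a better bound when $m$ is large. We record it in the last section, on which Theorem \ref{thm:main} does not depend.

\begin{theorem}\label{thm:variant}
Let $2\leq m<d$ and put $n:=\min(m\lfloor d/m\rfloor-1,\,d-2)$. If $N<n+\sum_{i=1}^{d-m}\binom ni$, then $m$ divides the torsion order of a very general Fano hypersurface $X_d\subset\CP^{N+1}_k$ over any uncountable field $k$.
\end{theorem}

For instance, for the very general $X_{100}\subset\CP^{100}$ discussed in \cite{Sch21}, Theorem \ref{thm:main} gives the divisors $m\leq 93$, and Theorem \ref{thm:variant} adds $94\leq m\leq 99$.

\section{Preliminaries}

\subsection{Conventions}
A hypersurface is the zero scheme of a nonzero form; it may be reducible or nonreduced. We call it \emph{generic} if, after scaling one coefficient to $1$, the remaining coefficients are algebraically independent over the prime field. Generic hypersurfaces are smooth. The condition removes countably many proper closed subsets from the parameter space, so a very general hypersurface is generic. The residue field of a point $P$ of a scheme over $L$ is denoted by $L(P)$.

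\subsection{Torsion orders}\label{subsec:tor}
Let $X$ be a smooth projective geometrically integral variety over $k$, and let $L/k$ be a field extension. We use two standard facts.
\begin{enumerate}
\item[(T1)] $\Tor(X_L)$ divides $\Tor(X)$, with equality if $k$ is algebraically closed \cite[Lemma 1.11]{CL}.
\item[(T2)] If $e\Delta_X$ decomposes as in the introduction, then $e(P-Q)=0$ in $\CH_0(X_L)$ for all $P,Q\in X(L)$. This follows by letting the decomposition act on $P-Q$, as in \cite{BS}.
\end{enumerate}
Fix the degree, the dimension and the characteristic. Every generic hypersurface over an algebraically closed field is a base change of the geometric generic fibre of the universal family over the prime field. By (T1), all of them have the same torsion order.

\subsection{Milnor K-theory}\label{subsec:K}
For a field $F$, the group $K^M_s(F)$ is generated by multilinear symbols $\{a_1,\dots,a_s\}$ with $a_i\in F^*$, subject to the relation that a symbol vanishes if two of its entries add up to $1$. In particular, $K_0^M(F)=\Z$. Suppose that $s\geq1$ and that $F$ has a normalized discrete valuation $w$ with residue field $\bar F$. Then $K^M_s(F)$ is generated by the symbols $\{a,u_2,\dots,u_s\}$ with $w(u_i)=0$, and the residue map $\del\colon K^M_s(F)\to K^M_{s-1}(\bar F)$ sends such a symbol to $w(a)\{\bar u_2,\dots,\bar u_s\}$.

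A finite extension $F'/F$ has norm maps $\Nm_{F'/F}\colon K^M_s(F')\to K^M_s(F)$, due to Bass--Tate and Kato, with the following properties.
\begin{enumerate}
\item[(K1)] The composition $K_s^M(F)\to K_s^M(F')\to K_s^M(F)$ is multiplication by $[F':F]$.
\item[(K2)] If $F$ is complete for a discrete valuation, then $\del\circ\Nm_{F'/F}=\Nm_{\bar F'/\bar F}\circ\,\del$.
\item[(K3)] (Weil reciprocity.) Let $C$ be a regular proper integral curve over a field $L$ and let $\xi\in K^M_{s+1}(L(C))$. Then $\del_z\xi=0$ for almost all closed points $z\in C$, and $\sum_z\Nm_{L(z)/L}(\del_z\xi)=0$.
\end{enumerate}
See \cite[\S\S7.1, 7.3, 7.4]{GS}. For (K3) on curves that need not be smooth, see \cite[Proposition 2.2 (RC)]{Ros}.

\section{Determinants of valuations}

Fix an algebraically closed field $k$. By a \emph{$0$-local field} we mean $k$. For $s\geq 1$, an \emph{$s$-local field} is a field $F$ that is complete for a normalized discrete valuation $w$ and whose residue field $\bar F$ is an $(s-1)$-local field. A finite extension of an $s$-local field is again $s$-local in a natural way.

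Choose a uniformizer $\varpi$ of $F$, and likewise for the successive residue fields. Define recursively
$$
v=v_F\colon F^*\longrightarrow\Z^s,\qquad v_F(a):=\Bigl(w(a),\ v_{\bar F}\bigl(\overline{a\varpi^{-w(a)}}\bigr)\Bigr).
$$
This is a valuation for the lexicographic order on $\Z^s$, and its first component is $w$.

\begin{definition}
For nonzero elements $a_1,\dots,a_s$ of an $s$-local field $F$, we put
$$
\Det_F(a_1,\dots,a_s):=\det\bigl(v(a_1),\dots,v(a_s)\bigr)\in\Z .
$$
\end{definition}

Other uniformizers change $v$ by a unipotent matrix, so they give the same determinant. If $w(u_2)=\dots=w(u_s)=0$, then expanding along the first coordinate gives
\begin{equation}\label{eq:expand}
\Det_F(a,u_2,\dots,u_s)=w(a)\cdot\Det_{\bar F}(\bar u_2,\dots,\bar u_s).
\end{equation}

\begin{lemma}\label{lem:reciprocity}
Let $L$ be an $s$-local field.
\begin{enumerate}[(a)]
\item If $L'/L$ is finite and $a_1,\dots,a_s\in L^*$, then
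$$
\Det_{L'}(a_1,\dots,a_s)=[L':L]\cdot\Det_L(a_1,\dots,a_s).
$$
\item Let $C$ be a regular proper integral curve over $L$. For a closed point $z\in C$, let $F_z$ be the completion of $L(C)$ at $z$, which is an $(s+1)$-local field with residue field $L(z)$. Then for $a_0,\dots,a_s\in L(C)^*$,
$$
\sum_{z\in C}\Det_{F_z}(a_0,\dots,a_s)=0,
$$
where almost all terms are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be $s$-local. If $a,b\in F^*$ satisfy $a+b=1$, then $v(a)=0$, $v(b)=0$ or $v(a)=v(b)$. Hence $\Det_F$ defines a homomorphism $K^M_s(F)\to\Z$, which is the identity for $s=0$. For $s\geq 1$, formula (\ref{eq:expand}) says that $\Det_F=\Det_{\bar F}\circ\,\del$. Since $k$ has no nontrivial finite extension, (K2) and induction on $s$ yield
$$
\Det_{L'}=\Det_L\circ\Nm_{L'/L}
$$
for every finite extension $L'/L$. Now (a) and (b) follow by applying $\Det_L$ to (K1) and (K3), respectively.
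\end{proof}

\section{Zero-cycles on an affine hypersurface}\label{sec:affine}

Let $m\geq2$, $n\geq1$ and $1\leq r\leq 2^n-1$. Let $q$ be the multiple of $m$ with $n<q\leq n+m$. Choose distinct nonconstant squarefree monomials $c_1,\dots,c_r$ in $x_1,\dots,x_n$, with $c_1=x_1\cdots x_n$. Put
\begin{equation}\label{eq:f}
G:=1+\sum_{i=1}^nx_i^q+\sum_{j=1}^rc_jy_j^m\qquad\text{and}\qquad f:=t\cdot G-x_1\cdots x_ny_1,
\end{equation}
where $t$ is a nonzero scalar. The polynomial $f$ has degree $m+n$.

\begin{lemma}\label{lem:key}
Let $F$ be an $(n+2)$-local field with discrete valuation $w$, and let $t\in F^*$ with $w(t)=0$. Let $(x,y)\in(F^*)^n\times F^r$ be a zero of $f$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $w(x_i)=0$ and $w(y_j)\geq0$ for all $i$ and $j$;
\item $\Det_F(a,b,x_1,\dots,x_n)\equiv0\pmod m$ for all $a,b\in F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
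Suppose first that two nonzero terms of the sum $G(x,y)$ have the same value under $v$. If both are among $1,x_1^q,\dots,x_n^q$, then $v(x_i)=0$ for some $i$, or $v(x_i)=v(x_l)$ for some $i\neq l$. Otherwise, because $m\mid q$, the group $m\Z^{n+2}$ contains $v(c_j)$ for some $j$, or $v(c_j/c_l)$ for some $j\neq l$. In every case,
$$
\sum_{i=1}^n\epsilon_i\,v(x_i)\in m\Z^{n+2}\qquad\text{with $\epsilon_i\in\{0,1,-1\}$ not all zero.}
$$
Thus, modulo $m$, one of the vectors $v(x_i)$ is a linear combination of the others, and (ii) holds.

Suppose now that the nonzero terms have distinct values under $v$. Then $G(x,y)\neq0$, and $v(G(x,y))$ is the least of these values. As $tG(x,y)=x_1\cdots x_ny_1$, we have $y_1\neq0$. Put
$$
\alpha:=\min\bigl(0,w(x_1),\dots,w(x_n)\bigr)\qquad\text{and}\qquad\beta:=w(x_1\cdots x_ny_1)=w(G(x,y)).
$$
Since $w$ is the first component of $v$, we obtain
\begin{equation}\label{eq:ineq}
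\beta\leq q\alpha\qquad\text{and}\qquad\beta\leq w(c_jy_j^m)\quad\text{for all }j.
\end{equation}

As $c_1=x_1\cdots x_n$, the case $j=1$ reads $w(y_1)\leq m\,w(y_1)$, so $w(y_1)\geq0$. Therefore
$$
n\alpha\leq\sum_{i=1}^nw(x_i)\leq\beta\leq q\alpha .
$$
Since $q>n$ and $\alpha\leq0$, this forces $\alpha=\beta=0$. The $w(x_i)$ are then nonnegative with sum zero, so they all vanish. Finally, (\ref{eq:ineq}) gives $w(y_j)\geq0$ for all $j$, and (i) holds.
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $L$ be an $(n+1)$-local field, let $t,\pi\in L^*$, and consider
$$
U:=\{f=0,\ x_1\cdots x_n\neq0\}\subset\A^{n+r}_L .
$$
For a closed point $P\in U$, put $\phi(P):=\Det_{L(P)}(\pi,x_1(P),\dots,x_n(P))$. Then $\phi$ induces a homomorphism $\CH_0(U)\to\Z/m$.
\end{proposition}

\begin{proof}
Extend $\phi$ linearly to zero-cycles. Let $D\subset U$ be a closed integral curve and let $g\in L(D)^*$. We have to show that $m$ divides $\phi(\Div g)$.

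Let $C$ be the regular proper curve over $L$ with function field $L(D)$. The normalization $\nu\colon C^\circ\to D$ is the open subset of $C$ on which all the functions $x_i$, $x_i^{-1}$ and $y_j$ are regular, because these generate the coordinate ring of $D$. By \cite[Example 1.2.3]{Ful},
$$
\Div g=\sum_{z\in C^\circ}\ord_z(g)\,[L(z):L(\nu(z))]\cdot\nu(z).
$$
Using in turn Lemma \ref{lem:reciprocity}(a), formula (\ref{eq:expand}) and Lemma \ref{lem:reciprocity}(b), we find
\begin{align*}
\phi(\Div g)&=\sum_{z\in C^\circ}\ord_z(g)\cdot\Det_{L(z)}(\pi,x_1(z),\dots,x_n(z))\\
&=\sum_{z\in C^\circ}\Det_{F_z}(g,\pi,x_1,\dots,x_n)\\
&=-\sum_{z\in C\setminus C^\circ}\Det_{F_z}(g,\pi,x_1,\dots,x_n).
\end{align*}
Let $z\in C\setminus C^\circ$. Since $t\in L^*$, we have $\ord_z(t)=0$, so Lemma \ref{lem:key} applies to the coordinate functions, viewed in $F_z$. Alternative (i) fails because $z\notin C^\circ$. Hence each term of the last sum is divisible by $m$.
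\end{proof}

\section{Degeneration}

We need only the following basic form of the specialization argument of \cite{Voi,CTP,Tot}.

\begin{proposition}\label{prop:degeneration}
Let $X\subset\CP^{N+1}_k$ be a generic hypersurface of degree $d$ over an algebraically closed field, with $e:=\Tor(X)<\infty$. Let $Z\subset\CP^{N+1}_K$ be any hypersurface of degree $d$ over a field $K\supset k$. Then there is a finite extension $K'/K$ such that
$$
e(P-Q)=0\quad\text{in }\CH_0(Z_L)
$$
for every field extension $L/K'$ and all smooth $L$-rational points $P,Q$ of $Z_L$.
\end{proposition}

\begin{proof}
The field $K((u))$ has infinite transcendence degree over $K$. We may therefore add to the coefficients of an equation of $Z$ elements of $uK[[u]]$ that are algebraically independent over $K$. This gives a flat projective scheme $\mathcal X$ over $K[[u]]$ whose special fibre is $Z$ and whose generic fibre is a generic hypersurface. By Section \ref{subsec:tor}, $e$ times the diagonal of the generic fibre decomposes over the algebraic closure of $K((u))$, hence over a finite extension $M$ of $K((u))$.

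The valuation ring of $M$ is a complete discrete valuation ring whose residue field $K'$ is finite over $K$. By Cohen's structure theorem, it is isomorphic to $K'[[u']]$ by a ring isomorphism that induces the identity on residue fields. Given $L/K'$, we base change $\mathcal X$ along
$$
K[[u]]\longrightarrow K'[[u']]\longrightarrow L[[u']] .
$$
The new family has special fibre $Z_L$, and $P$ and $Q$ lift to sections $\tilde P$ and $\tilde Q$ by Hensel's lemma. As $L((u'))$ is an extension of $M$, (T2) gives $e(\tilde P-\tilde Q)=0$ in the Chow group of the generic fibre. The specialization homomorphism \cite[\S20.3]{Ful} maps this class to $e(P-Q)$.
\end{proof}

\section{Proof of the main result}

We prove Theorem \ref{thm:main} in the following more precise form.

\begin{theorem}\label{thm:precise}
Let $m\geq2$, $n\geq1$ and $n\leq N\leq n+2^n-2$. Let $X\subset\CP^{N+1}_k$ be a generic hypersurface of degree $d\geq m+n$ over a field $k$. Then $m$ divides $\Tor(X)$.
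\end{theorem}

\begin{proof}
By (T1), we may assume that $k$ is algebraically closed. We may also assume that $e:=\Tor(X)$ is finite. Put $r:=N+1-n$, so that $1\leq r\leq 2^n-1$. Consider the polynomial $f$ from (\ref{eq:f}) over $K:=k((t))$, and let
$$
Z:=\{x_0^d\cdot f(x/x_0,y/x_0)=0\}\subset\CP^{N+1}_K .
$$
Let $K'/K$ be the finite extension from Proposition \ref{prop:degeneration}. Since $k$ is algebraically closed, $K'=k((\pi))$ for a uniformizer $\pi$, and $t\in\pi k[[\pi]]$. Set
$$
\kappa:=k((s_n))\cdots((s_1))\qquad\text{and}\qquad L:=\kappa((\pi))\supset K' .
$$
Then $L$ is an $(n+1)$-local field, and $v(\pi),v(s_1),\dots,v(s_n)$ is the standard basis of $\Z^{n+1}$.

Let $a=(a_1,\dots,a_n)\in(\kappa^*)^n$. The polynomial $f(a,y_1,0,\dots,0)\in\kappa[[\pi]][y_1]$ reduces modulo $\pi$ to $-a_1\cdots a_ny_1$. By Hensel's lemma, it has a simple root in $\kappa[[\pi]]$. This gives an $L$-rational point $P_a$ of $Z_L$ with $x$-coordinates $a$. It is a smooth point, because $\del f/\del y_1$ does not vanish there, and it lies in the open subset $U\subset Z_L$ of Proposition \ref{prop:invariant}.

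Take $P:=P_{(s_1,\dots,s_n)}$ and $Q:=P_{(1,\dots,1)}$. Then
$$
\phi(P)=\Det_L(\pi,s_1,\dots,s_n)=1\qquad\text{and}\qquad\phi(Q)=\Det_L(\pi,1,\dots,1)=0 .
$$
By Proposition \ref{prop:degeneration}, $e(P-Q)$ vanishes in $\CH_0(Z_L)$, and hence in $\CH_0(U)$. Proposition \ref{prop:invariant} now shows that $e=\phi(e(P-Q))$ is divisible by $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $m\geq2$. Since $X_d$ is Fano, $N\geq d-1\geq3$. Thus $n:=\lceil\log_2N\rceil$ satisfies $2\leq n\leq N\leq2^n\leq n+2^n-2$. The integer $d-m$ is at least $\log_2N$, so $d\geq m+n$. As a very general hypersurface is generic, Theorem \ref{thm:precise} applies.
\end{proof}

\section{Coefficients of lower degree}

\begin{proof}[Proof of Theorem \ref{thm:variant}]
Put $q:=m\lfloor d/m\rfloor$ and $r:=N+1-n$. The hypotheses give
$$
1\leq d-m\leq n,\qquad n+1\leq q\leq d,\qquad n+1<d,\qquad 1\leq r\leq\sum_{i=1}^{d-m}\binom ni .
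$$
We can thus choose distinct nonconstant squarefree monomials $c_1,\dots,c_r$ in $x_1,\dots,x_n$ of degree at most $d-m$, with $\deg c_1=d-m$. With these data, (\ref{eq:f}) defines a polynomial $f$ of degree $d$. The proof of Theorem \ref{thm:precise} carries over, except for the last paragraph of the proof of Lemma \ref{lem:key}, where $c_1=x_1\cdots x_n$ was used to deduce (i) from (\ref{eq:ineq}).

To replace that step, write $(x_1\cdots x_ny_1)^m=c_1y_1^m\cdot h$. Here $h$ is a monomial in $x_1,\dots,x_n$ in which every $x_i$ occurs, and
$$
\deg h=m(n+1)-d<(m-1)(n+1)\leq(m-1)q .
$$
By (\ref{eq:ineq}) we have $m\beta\geq\beta+w(h)$, and so
$$
\deg(h)\cdot\alpha\leq w(h)\leq(m-1)\beta\leq(m-1)q\alpha .
$$
As $\alpha\leq0$, this forces $\alpha=\beta=w(h)=0$. Hence all $w(x_i)$ vanish, and (\ref{eq:ineq}) gives $w(y_j)\geq0$ for all $j$. This is (i).
\end{proof}

\end{document}
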